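\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ape}{ape}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost preserved extreme points and the RNP]{Almost preserved extreme points and the Radon-Nikod\'ym property: a short proof}
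\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga, Garc\'ia-Lirola, Guerrero-Viu, Raja and Rueda Zoca characterised the Radon-Nikod\'ym property by the existence of almost preserved extreme points, either in all bounded closed convex sets or in the unit balls of all equivalent norms. We give a short proof of their theorem, including its formulation in terms of distances in the bidual. On the Stone space of Lebesgue measure, a non-representable operator has a weak$^*$ continuous density. Regularity of the measure provides a compact set on which this density stays away from the space, and Milman's theorem finishes the argument. The proof needs no liftings and no inductive construction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a Banach space $X$ with the Radon-Nikod\'ym property (RNP), non-empty bounded closed convex sets have denting points, and hence extreme points. It is a well-known problem whether the existence of extreme points in all such sets already forces the RNP. The answer is positive if the points are required to be \emph{preserved}, that is, to remain extreme in the weak$^*$ closure of the set in $X^{**}$. This goes back to Bourgain and Stegall. In particular, Stegall showed that a space $X$ without the RNP can be renormed so that the set of extreme points of the bidual ball lies at positive distance from $X$ (we rely on the account of his lecture notes in \cite{Mat}). Quantitative results in this direction are due to Schachermayer, Sersouri and Werner \cite{SSW}.

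Aliaga, Garc\'ia-Lirola, Guerrero-Viu, Raja and Rueda Zoca \cite{AGGRR} have found that a weaker kind of point, which need not even be extreme, serves the same purpose.

\begin{definition}[\cite{AGGRR}]
A point $x$ of a bounded closed convex set $C\subseteq X$ is an \emph{almost preserved extreme point} (APEP) of $C$ if each relative weak neighbourhood of $x$ in $C$ contains some slice of $C$. We write $\ape(C)$ for the set of these points.
\end{definition}

Their main theorem says that $X$ has the RNP as soon as all its non-empty bounded closed convex subsets, or merely the unit balls of all its equivalent norms, have an APEP. It is even enough that, for each such subset $C$, the weak$^*$ closure of $\ext(\wscl{C})$ be at distance zero from $X$.

Two proofs are given in \cite{AGGRR}. The first one \cite[Section 5]{AGGRR}, which builds on earlier work of Raja, obtains an $X^{**}$-valued density from the theory of liftings and a theorem of Bellow. It combines this density with a transfinite decomposition of convex sets, and with theorems of Tortrat and of Phillips and Grothendieck on Radon measures. The second one \cite[Section 8]{AGGRR} starts from a non-representable operator on $L_1[0,1]$. It imports from the proof of \cite[Theorem 1.1]{SSW} a doubly indexed system of measurable sets, consisting of a finite family for each term of a dense sequence in $X$. In either case the renorming is deduced afterwards.

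In this note we show that both constructions can be replaced by one application of the regularity of a measure. We move the operator from $[0,1]$ to the Stone space of Lebesgue measure, where its density $\varphi$ is a weak$^*$ \emph{continuous} map into $X^{**}$. Non-representability yields a compact set $F$ of positive measure on which $\varphi$ stays away from $X$. By continuity, $\varphi(F)$ is weak$^*$ compact. This is just what Milman's theorem needs in order to locate the extreme points of a convex hull, together with all their weak$^*$ cluster points.

Several ideas are borrowed. The map $\varphi$ is the \emph{Stonian transform} studied by Sentilles \cite{Sen} and by Sentilles and Wheeler \cite{SW}. Weak$^*$ compact sets at positive distance from $X$ already play a role in the first proof of \cite{AGGRR}. The restriction of a non-representable operator to a set of positive measure comes from \cite{SSW}, and the addition of a small ball to obtain a norm is as in \cite{SSW} and \cite[Theorem 5.4]{AGGRR}. Our contribution is the observation that, with a continuous density, nothing else has to be constructed. No result of these four papers is assumed below.

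Section~\ref{section:notation} lists the textbook theorems that we use and derives two routine lemmas from them. Section~\ref{section:main} contains the full statement of the characterisation (Theorem~\ref{theo:main}) and its proof. In Section~\ref{section:remarks} we adapt the argument to subsets of a given convex set, and we obtain the best possible distance in the renorming.

\section{Notation and preliminary results}\label{section:notation}

Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $X$ is regarded as a subspace of $X^{**}$. For a subspace $Y\subseteq X$, the annihilators $Y^\perp$ and $Y^{\perp\perp}$ are taken in $X^*$ and $X^{**}$ respectively. A \emph{slice} of $C\subseteq X$ is a non-empty set of the form $\{x\in C: f(x)>t\}$ with $f\in X^*$ and $t\in\R$. A \emph{denting point} of $C$ is a point that belongs to slices of $C$ of arbitrarily small diameter.

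\subsection{Extreme points in the bidual}

For a non-empty bounded closed convex set $C\subseteq X$ we put
\[
E(C):=\wscl{\ext\big(\wscl{C}\big)}\subseteq X^{**}.
\]
Let $D\subseteq X^{**}$ be convex and weak$^*$ compact. The Krein-Milman theorem states that $D=\wscl{\co}(\ext D)$. Milman's theorem states that $\ext D\subseteq H$ whenever $H$ is weak$^*$ compact and $D=\wscl{\co}(H)$. See \cite[Theorems 3.65 and 3.66]{FHHMZ}. We use them in the following form, where a) is one implication of \cite[Theorem 3.9]{AGGRR}.

\begin{lemma}\label{lemma:milman}
Let $C\subseteq X$ be non-empty, bounded, closed and convex.
\begin{itemize}
\item[a)] $\ape(C)\subseteq E(C)$.
\item[b)] If $H\subseteq X^{**}$ is weak$^*$ compact and $\sup_C f=\sup_H f$ for all $f\in X^*$, then $E(C)\subseteq H$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $x\in\ape(C)$ and let $U$ be a weak$^*$ closed neighbourhood of $x$ in $X^{**}$. Then $U$ contains a slice $\{y\in C: f(y)>t\}$. By the Krein-Milman theorem, some extreme point $e$ of $\wscl{C}$ satisfies $\langle e,f\rangle>t$. A net in $C$ converging weak$^*$ to $e$ is eventually in the slice, so $e\in U$. Since such sets $U$ form a neighbourhood base at $x$, we get $x\in E(C)$.

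b) The Hahn-Banach theorem gives $\wscl{C}=\wscl{\co}(H)$. So the weak$^*$ closed set $H$ contains $\ext(\wscl{C})$ by Milman's theorem.
\end{proof}

\subsection{The Radon-Nikod\'ym property and the Stone space}

Let $\mu$ be a probability measure. An operator $T\colon L_1(\mu)\to X$ is \emph{representable} if there is a Bochner integrable function $u\in L_1(\mu;X)$ such that $Th=\int hu\,d\mu$ for all $h\in L_\infty(\mu)$. (Such a $u$ is essentially bounded by $\norm{T}$, so the formula extends to $L_1(\mu)$.) We need three classical facts.

\begin{itemize}
\item[(F1)] If $X$ has the RNP, then every non-empty bounded closed convex subset of $X$ has a denting point \cite[Section VII.6]{DU}.
\item[(F2)] If $X$ fails the RNP, then some bounded operator from $L_1[0,1]$ to $X$ is not representable \cite[Sections III.1 and V.3]{DU}.
\item[(F3)] (Pettis) A bounded, scalarly measurable function from a probability space to a separable Banach space is Bochner integrable \cite[Sections II.1 and II.2]{DU}.
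\end{itemize}

We will use (F2) after a standard change of measure space. By Gelfand's theorem (see \cite[Section 4.2]{AK} for real scalars), there are a compact Hausdorff space $Z$, called the \emph{Stone space}, and an isometric algebra and lattice isomorphism $h\mapsto\widehat h$ from $L_\infty[0,1]$ onto $C(Z)$. From now on, $\mu$ is the regular Borel probability measure on $Z$ determined by $\int_Z\widehat h\,d\mu=\int_0^1h\,dt$.

\begin{lemma}\label{lemma:stone}
If $X$ fails the RNP, then there are a separable closed subspace $Y\subseteq X$, a non-representable operator $T\colon L_1(\mu)\to X$ with values in $Y$, and a bounded weak$^*$ continuous map $\varphi\colon Z\to Y^{\perp\perp}$ such that
\begin{equation}\label{eq:density}
f(Tg)=\int_Z g(z)\langle\varphi(z),f\rangle\,d\mu(z)\qquad(g\in L_1(\mu),\ f\in X^*).
\end{equation}
\end{lemma}

\begin{proof}
The map $h\mapsto\widehat h$ takes indicators of disjoint sets to indicators of disjoint sets with the same measures. Hence, for $V=\R$ or $V=X$, the rule $\sum\chi_{A_i}v_i\mapsto\sum\widehat{\chi_{A_i}}v_i$ extends to a linear isometry $u\mapsto\widehat u$ from $L_1([0,1];V)$ to $L_1(\mu;V)$. It is onto, because $C(Z)$ is dense in $L_1(\mu)$. For $h\in L_\infty[0,1]$ we have
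\begin{equation}\label{eq:transfer}
\int_Z\widehat h\,\widehat u\,d\mu=\int_0^1hu\,dt,
\end{equation}
first for simple $u$ and then, by continuity, for all $u$.

Let $T_0\colon L_1[0,1]\to X$ be given by (F2), let $Y$ be the closure of its range, and define
\[
T\widehat g:=T_0g,\qquad \langle\varphi(z),f\rangle:=\widehat{T_0^*f}(z).
\]
Then $\varphi$ is weak$^*$ continuous and bounded by $\norm{T_0}$. Its values lie in $Y^{\perp\perp}$, since $T_0^*$ vanishes on $Y^\perp$. Formula \eqref{eq:transfer} with $V=\R$ and $h=T_0^*f$ gives \eqref{eq:density}. With $V=X$, it shows that if $\widehat u$ represented $T$, then $u$ would represent $T_0$.
\end{proof}

\section{The characterisation of the RNP}\label{section:main}

The following statement gathers Theorem 5.1, Theorem 5.4 and Corollary 5.5 of \cite{AGGRR}. No separability is assumed.

\begin{theorem}\label{theo:main}
For a Banach space $X$, the following are equivalent:
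\begin{enumerate}
\item $X$ has the RNP.
\item $\ape(C)\neq\emptyset$ for every non-empty bounded closed convex set $C\subseteq X$.
\item $\dist(E(C),X)=0$ for every non-empty bounded closed convex set $C\subseteq X$.
\item $\ape(B)\neq\emptyset$ whenever $B$ is the unit ball of an equivalent norm on $X$.
\end{enumerate}
\end{theorem}

When (1) fails, a single set will violate the other three conditions.

\begin{proposition}\label{prop:ball}
If $X$ fails the RNP, then it has an equivalent norm whose unit ball $B$ satisfies $\dist(E(B),X)>0$.
\end{proposition}

\begin{proof}
Take $Y$, $T$ and $\varphi$ from Lemma~\ref{lemma:stone}, and a dense sequence $(y_n)$ in $Y$. The function
\[
d(z):=\dist(\varphi(z),Y)=\inf_n\norm{\varphi(z)-y_n}
\]
is Borel, as a countable infimum of lower semicontinuous functions. If it vanished almost everywhere, then $\varphi$ would take almost all its values in $Y$, and would represent $T$ by (F3) and \eqref{eq:density}. So, by regularity, there are $\delta>0$ and a compact set $F\subseteq\{d>\delta\}$ with $\mu(F)>0$. Replacing $F$ with the support of $\mu|_F$, we may assume that its non-empty relatively open subsets have positive measure.

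The set $K:=\varphi(F)\cup(-\varphi(F))$ is weak$^*$ compact, and $\dist(K,X)\geq\delta/2$. To see the latter (cf.\ \cite[Lemma 2.3]{SSW}), note that for $k\in Y^{\perp\perp}$ and $x\in X$ we have $\dist(x,Y)=\sup_{f\in B_{Y^\perp}}\langle x-k,f\rangle\leq\norm{k-x}$, and so
\begin{equation}\label{eq:half}
\dist(k,Y)\leq\norm{k-x}+\dist(x,Y)\leq2\norm{k-x}.
\end{equation}

Now put $r:=\delta/4$ and
\begin{equation}\label{eq:ball}
B:=\overline{\{Tg:\norm{g}_1\leq1,\ g=0\text{ outside }F\}+rB_X}.
\end{equation}
This set is bounded, closed, convex and symmetric, and it contains $rB_X$. Thus it is the unit ball of an equivalent norm. By the choice of $F$, the essential supremum of a continuous function on $F$ equals its maximum. Hence \eqref{eq:density} gives, for every $f\in X^*$,
\[
\sup_Bf=\esssup_{z\in F}|\langle\varphi(z),f\rangle|+r\norm{f}=\max_Kf+r\norm{f}=\max_{K+rB_{X^{**}}}f.
\]
As $K+rB_{X^{**}}$ is weak$^*$ compact, it contains $E(B)$ by Lemma~\ref{lemma:milman}\,b). Therefore $\dist(E(B),X)\geq\delta/2-r=\delta/4$.
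\end{proof}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Weak neighbourhoods are norm neighbourhoods, so denting points are APEPs, and (1)$\Rightarrow$(2) follows from (F1). The implication (2)$\Rightarrow$(4) is trivial, and (2)$\Rightarrow$(3) follows from Lemma~\ref{lemma:milman}\,a). If (1) fails, then the ball $B$ of Proposition~\ref{prop:ball} violates (3). It also violates (4), because $\ape(B)\subseteq E(B)\cap X=\emptyset$ by Lemma~\ref{lemma:milman}\,a).
\end{proof}

\section{Concluding remarks}\label{section:remarks}

We end with two variations on the proof, neither of which is needed for Theorem~\ref{theo:main}. The first one localises it.

\begin{remark}
Suppose that a non-representable operator $T_0\colon L_1[0,1]\to X$ maps all probability densities into a bounded closed convex set $C_0$. Such an operator exists whenever the set $C_0$ fails the RNP (see \cite{Bourgin}). Construct $T$, $\varphi$ and $F$ from $T_0$ as above, and let
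\[
C:=\overline{\{Tg: g\geq0,\ \norm{g}_1=1,\ g=0\text{ outside }F\}}\subseteq C_0.
\]
By \eqref{eq:density} we have $\sup_Cf=\max_{\varphi(F)}f$ for all $f\in X^*$. So Lemma~\ref{lemma:milman} gives $E(C)\subseteq\varphi(F)$. Hence $C$ is a non-empty closed convex subset of $C_0$ with $\dist(E(C),X)>0$ and with no APEP.
\end{remark}

The second one concerns the size of the distance in Proposition~\ref{prop:ball}. Measured in the new norm, it is at most $1$, since $0\in X$. A more careful choice of $F$ brings it arbitrarily close to this bound. This should be compared with the estimates for extreme points in \cite{SSW}.

\begin{proposition}
Let $X$ fail the RNP and let $0<\varepsilon<1$. Then $X$ has an equivalent norm $|\cdot|$, with unit ball $B$, whose bidual norm satisfies $|e-x|\geq1-\varepsilon$ for all $e\in E(B)$ and $x\in X$.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:ball}, but now take $r:=\varepsilon/5$. The countably many Borel sets
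\[
\{z\in Z:(1-r)q<d(z),\ \norm{\varphi(z)-y_n}<q\}\qquad(n\in\N,\ q\in\mathbb Q,\ q>0)
\]
cover $\{d>0\}$. So one of them has positive measure, and we choose $F$ inside it. Replace $\varphi$ with $(\varphi-y_n)/q$ and $Tg$ with $\big(Tg-(\int g\,d\mu)y_n\big)/q$. This preserves \eqref{eq:density}, and the set $K=\varphi(F)\cup(-\varphi(F))$ now satisfies
\[
K\subseteq B_{Y^{\perp\perp}},\qquad\dist(K,Y)\geq1-r.
\]
Define $B$ by \eqref{eq:ball}. As before, $E(B)\subseteq K+rB_{X^{**}}$, and the unit ball of the new bidual norm is
\[
\wscl{B}=\wscl{\co}(K+rB_{X^{**}})\subseteq B_{Y^{\perp\perp}}+rB_{X^{**}}.
\]

Let $e\in E(B)$, $x\in X$ and $t:=|e-x|$; we may assume that $t\leq1$. There are $k\in K$ and $w\in B_{Y^{\perp\perp}}$ with $\norm{e-k}\leq r$ and $\norm{e-x-tw}\leq r$. Then $\norm{k-tw-x}\leq2r$, so \eqref{eq:half} gives $\dist(k-tw,Y)\leq4r$. Consequently $1-r\leq\dist(k,Y)\leq t+4r$, that is, $t\geq1-\varepsilon$.
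\end{proof}

\end{document}
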